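# Shklyarov's Calabi–Yau cocycle as an integral over a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shklyarov found an explicit non-degenerate cyclic cocycle on the dg category of matrix factorizations of a function with isolated critical points. We give a short, elementary proof of his theorem, for his exact formula and every holomorphic volume form. The formula is the residue of the integral of a single supertrace over a simplex. Cyclic symmetry is then immediate, and the cocycle identity follows from Stokes' theorem. We prove non-degeneracy directly, by reducing it to the duality between monomials in a truncated polynomial ring.

## 1. The theorem and its history

### 1.1 Setting

Let $X\subset\mathbb C^n$ be an affine Zariski open set, $n\ge1$, and let $R=\mathbb C[X]$. Let $f\in R$ have finite critical set $C_f$. (In [Sh] the only critical value is assumed to be $0$. We do not need this.) Fix a nowhere vanishing holomorphic $n$-form $\Omega$ on $X$, and write $[n]=\{1,\dots,n\}$.

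An object of the dg category $\mathrm{MF}(f)$ is an odd endomorphism $D$ of a finite free $\mathbb Z/2$-graded $R$-module with $D^2=f$. The morphisms $a:D'\to D$ are all $R$-linear maps, with differential $\delta a=Da-(-1)^{|a|}aD'$. The supertrace $\operatorname{str}$ vanishes on supercommutators, so $\operatorname{str}\circ\,\delta=0$.

Put $f_i=\partial f/\partial z_i$ and $D_i=\partial D/\partial z_i$. Differentiating $D^2=f$ gives
$$\delta D_i=f_i. \tag{1}$$
Thus the ideal $(f_1,\dots,f_n)$, which has finite codimension, annihilates the finitely generated $R$-module $H(\operatorname{Hom}(D',D))$. This cohomology is therefore finite-dimensional; that is, $\mathrm{MF}(f)$ is proper. If $C_f$ is empty, the cohomology vanishes and the theorem below is trivial. We assume $C_f\neq\varnothing$, so that no $f_i$ is identically zero.

The Hochschild complex is spanned by tensors $\mathbf a=(a_l,\dots,a_1)$, $l\ge1$, of homogeneous morphisms $a_s:D^{(s)}\to D^{(s+1)}$, where $D^{(l+1)}=D^{(1)}$. Put
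$$\epsilon_s=\sum_{m\ge s}(|a_m|+1),\qquad \epsilon_{l+1}=0 .$$
The chain $\mathbf a$ has parity $\epsilon_1-1$. As in [Sh], the cyclic operator and the differential are
$$\tau\mathbf a=(-1)^{\epsilon_l(\epsilon_1-\epsilon_l)}(a_{l-1},\dots,a_1,a_l),$$
$$\begin{aligned}
b\,\mathbf a={}&\sum_{s=1}^l(-1)^{\epsilon_{s+1}}(a_l,\dots,\delta a_s,\dots,a_1)
-\sum_{s=2}^l(-1)^{\epsilon_s}(a_l,\dots,a_sa_{s-1},\dots,a_1)\\
&-(-1)^{(|a_1|+1)(\epsilon_2+1)}(a_1a_l,a_{l-1},\dots,a_2).
\end{aligned}\tag{2}$$
For $l=1$ only the first sum is present.

A *chain-level Calabi–Yau structure of parity $n$* is a linear functional $\Theta$ of parity $n$ on this complex with two properties:

* $\Theta\tau=\Theta$ and $\Theta b=0$.
* For all $D,D'$, the pairing $(\alpha,\beta)\mapsto\Theta(\alpha\beta)$ between $H(\operatorname{Hom}(D',D))$ and $H(\operatorname{Hom}(D,D'))$ is non-degenerate.

### 1.2 Shklyarov's formula

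The formula is a sum over the following data:

* $\mathbf i=(i_l,\dots,i_1)\in[n]^l$. We write $r_p$ for the number of its entries equal to $p$.
* $\mathbf k=(k_l,\dots,k_1)$, non-negative integers with sum $n-1$.
* An index $q\in[n]$ and an ordering $\mathbf j$ of $[n]\setminus\{q\}$, with sign $\operatorname{sgn}\mathbf j$.

Cut $\mathbf j$ into consecutive blocks $J_l,\dots,J_1$ of lengths $k_l,\dots,k_1$. For a block $J=(j_1,\dots,j_k)$ write $D_J=D_{j_1}\cdots D_{j_k}$, and set
$$W_{\mathbf i\mathbf j\mathbf k}=\operatorname{str}\Big(a_l\,D^{(l)}_{i_l}D^{(l)}_{J_l}\cdots a_1\,D^{(1)}_{i_1}D^{(1)}_{J_1}\Big).$$
For $x\in C_f$ define
$$\Theta_x(\mathbf a)=\sum_{\substack{\mathbf i,\mathbf k,q,\mathbf j\\ r_q\ge1}}(-1)^{q+\sum_s k_s\epsilon_s}\operatorname{sgn}\mathbf j\;\frac{r_1!\cdots r_n!}{(n+l-1)!}\;
\operatorname{Res}_x\!\left[\frac{W_{\mathbf i\mathbf j\mathbf k}\,\Omega}{f_1^{r_1+1},\dots,f_q^{r_q},\dots,f_n^{r_n+1}}\right].\tag{3}$$
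This is the formula of [Sh], with its sums over $(r_1,\dots,r_n)$ and over $\Lambda_n^l(r_1,\dots,r_n)$ merged into the sum over $\mathbf i$.

> **Theorem** (Shklyarov [Sh]). The functional $\Theta=\sum_{x\in C_f}\Theta_x$ is a chain-level Calabi–Yau structure of parity $n$ on $\mathrm{MF}(f)$.

### 1.3 Previous work

The length-one part of $\Theta$ is the trace of Kapustin and Li [KL]. Murfet [Mu] proved that it is non-degenerate, using complete injective resolutions. Dyckerhoff and Murfet [DM1] gave a more direct proof using local cohomology, local duality and the homological perturbation lemma. The trace also arises from the adjunctions of Carqueville and Murfet [CM]. Doryn and Lazaroiu [DL] proved an analytic non-degeneracy theorem for arbitrary compact critical sets.

Segal [Se] extended the trace to a Hochschild cocycle, and [DM1] showed that a cyclic lift exists. None of these works establishes the explicit cyclic cocycle (3).

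The only proof of the full theorem known to me is the one in [Sh]. It has four steps:

1. Compare $\mathrm{MF}(f)$ with three analytic dg categories, using GAGA and Dolbeault's theorem.
2. Construct an $A_\infty$ functor to the compactly supported Dolbeault model, and pull back an integration trace along it.
3. Deduce non-degeneracy from Serre duality and the duality theory of Fréchet complexes.
4. Convert the resulting integrals into residues by a generalized Bochner–Martinelli formula.

One can replace step 3 by [DM1], but the cocycle identity for (3) still rests on the $A_\infty$ functor and on step 4.

### 1.4 What is new

The contribution is a proof that needs none of these four steps and does not assume non-degeneracy of the Kapustin–Li trace.

* **The cocycle (Section 3).** We show that, up to an overall sign, (3) equals
$$\operatorname{res}_x\int_{\Delta^{n-1}}\operatorname{str}(a_lK\cdots a_1K),\qquad K=h(1+dh)^{-1},\quad h=\sum_i t_i\frac{D_i}{f_i}.$$
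The factorials in (3) are integrals of monomials over the simplex. The cocycle identity holds because each face of the simplex omits one denominator $f_i$.
* **Non-degeneracy (Section 4).** We replace the $f_i$ by one-variable polynomials and divide by these one at a time. No local cohomology, perturbation lemma or duality theorem is used.

Several ingredients are borrowed. The shape of $K$ is that of the Dolbeault contraction in [Sh], which is adapted from [LLS]. A Dolbeault version of our supertrace appears in the final computation of [Sh], integrated over spheres. Replacing partitions of unity by barycentric coordinates is the standard device of simplicial de Rham theory [Du]. The homotopies $D_i/f_i$ appear in [DM1], and products of homotopies for other systems of parameters appear in [Mu]. Lemma 4(a),(b) is an elementary form of the Koszul splitting used in [DM2].

## 2. The facts we use

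Let $u_1,\dots,u_n$ be holomorphic germs with an isolated common zero at $x$, and let $\varphi$ be a holomorphic germ. We use three textbook properties of the local residue [GH, Ch. 5, §1].

**(R1)** $\operatorname{Res}_x\left[\frac{\varphi\,\Omega}{u_1,\dots,u_n}\right]$ is linear in $\varphi$ and vanishes for $\varphi\in(u_1,\dots,u_n)$.

**(R2)** (Transformation law.) If the germs $v_i=\sum_jc_{ij}u_j$ also have an isolated common zero at $x$, then
$$\operatorname{Res}_x\left[\frac{\varphi\,\Omega}{u_1,\dots,u_n}\right]=\operatorname{Res}_x\left[\frac{\det(c)\,\varphi\,\Omega}{v_1,\dots,v_n}\right].$$

**(R3)** (Cauchy's formula.) With $w=z-x$, the residue $\operatorname{Res}_x\left[\frac{\varphi\,dz_1\cdots dz_n}{w_1^{m_1},\dots,w_n^{m_n}}\right]$ is the Taylor coefficient of $w_1^{m_1-1}\cdots w_n^{m_n-1}$ in $\varphi$.

We also use Stokes' theorem on the simplex $\Delta=\{t\in\mathbb R^n_{\ge0}:\sum t_i=1\}$, oriented by $dt_2\cdots dt_n$, and the iterated beta integral
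$$\int_\Delta t_1^{r_1}\cdots t_n^{r_n}\,dt_2\cdots dt_n=\frac{r_1!\cdots r_n!}{(r_1+\dots+r_n+n-1)!}.\tag{4}$$
For $n=1$ the simplex is a point with empty boundary, and $\int_\Delta$ is evaluation.

## 3. The cocycle

Let $L=R[f_1^{-1},\dots,f_n^{-1}]$, and let $L_q=R[f_i^{-1}:i\ne q]\subset L$. For $x\in C_f$ define a linear map $\operatorname{res}_x:L\to\mathbb C$ by
$$\operatorname{res}_x\frac{\varphi}{f_1^{m_1}\cdots f_n^{m_n}}=\operatorname{Res}_x\left[\frac{\varphi\,\Omega}{f_1^{m_1},\dots,f_n^{m_n}}\right]\qquad(\varphi\in R,\ m_i\ge1).$$
It is well defined by (R2) for diagonal matrices. An element of $L_q$ can be written with $m_q=1$ and $\varphi$ divisible by $f_q$, so (R1) gives
$$\operatorname{res}_x(L_q)=0.\tag{5}$$

Extend scalars in $\mathrm{MF}(f)$ to the algebra of polynomial differential forms on $\Delta$ with coefficients in $L$. The de Rham differential $d$ acts only on the variables $t_i$. We use the Koszul sign rule, so the $dt_i$ anticommute with odd matrices, and we put $\operatorname{str}(\eta\,a)=\eta\operatorname{str}(a)$ for a form $\eta$.

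The supertrace still vanishes on supercommutators. The total differential $\nabla=d+\delta$ is an odd derivation with
$$\nabla^2=0,\qquad \operatorname{str}\circ\nabla=d\circ\operatorname{str}.$$

For each object $D$ define the odd elements
$$h=\sum_{i=1}^n t_i\frac{D_i}{f_i},\qquad K=h(1+dh)^{-1}=\sum_{k=0}^{n-1}h(-dh)^k .$$
By (1), $\delta h=\sum t_i=1$. Hence $1+dh=\nabla h$ is $\nabla$-closed, and so is its inverse. Therefore
$$\nabla K=1.\tag{6}$$

For a Hochschild chain put
$$\omega(\mathbf a)=\operatorname{str}(a_lK\,a_{l-1}K\cdots a_1K),$$
where the $K$ following $a_s$ is that of $D^{(s)}$. This is an $L$-valued form on $\Delta$. As usual, $\int_\Delta$ integrates its component of degree $n-1$.

**Proposition 1.** $\displaystyle\Theta_x(\mathbf a)=-(-1)^{\binom n2}\operatorname{res}_x\int_\Delta\omega(\mathbf a)$.

*Proof.* The component of $\omega(\mathbf a)$ of degree $n-1$ is
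$$(-1)^{n-1}\sum_{\mathbf k}\operatorname{str}\big(a_lh(dh)^{k_l}\cdots a_1h(dh)^{k_1}\big).$$
Substitute $h=\sum_i t_iD_i/f_i$ and $dh=\sum_j dt_j\,D_j/f_j$. The $l$ factors $h$ supply a multi-index $\mathbf i$. In a nonzero term the $n-1$ factors $dh$ supply distinct indices, which form an ordering $\mathbf j$ of $[n]\setminus\{q\}$ for some $q$.

Move the $dt$'s to the far left, keeping their order. If the $p$-th one lies in the block $J_s$, it passes $p-1$ odd matrices $D_j$. It also passes the factors $a_lD^{(l)}_{i_l},\dots,a_sD^{(s)}_{i_s}$, whose total parity is $\epsilon_s$. Together with $(-1)^{n-1}$, this gives the sign $(-1)^{\binom n2+\sum k_s\epsilon_s}$.

Since $\sum dt_i=0$, the product of the $dt$'s equals $(-1)^{q-1}\operatorname{sgn}\mathbf j\;dt_2\cdots dt_n$. So the component of degree $n-1$ is
$$-(-1)^{\binom n2}\sum_{\mathbf i,\mathbf k,q,\mathbf j}(-1)^{q+\sum k_s\epsilon_s}\operatorname{sgn}\mathbf j\;\frac{W_{\mathbf i\mathbf j\mathbf k}}{f_1^{r_1+1}\cdots f_q^{r_q}\cdots f_n^{r_n+1}}\;t_1^{r_1}\cdots t_n^{r_n}\,dt_2\cdots dt_n .$$
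Integrate using (4), with $\sum r_p=l$, and apply $\operatorname{res}_x$. The terms with $r_q=0$ vanish by (5). What remains is $-(-1)^{\binom n2}$ times (3). ∎

**Proposition 2.** Each $\Theta_x$ has parity $n$ and satisfies $\Theta_x\tau=\Theta_x$ and $\Theta_xb=0$.

*Proof.* The form $\omega(\mathbf a)$ has parity $\epsilon_1$. Its integral therefore vanishes unless $\epsilon_1\equiv n-1$, that is, unless $\mathbf a$ has parity $n$.

The factor $a_lK$ has parity $\epsilon_l$. Moving it to the right end of the supertrace gives $\omega(\mathbf a)=\omega(\tau\mathbf a)$, so $\Theta_x\tau=\Theta_x$.

By (6), $\nabla(a_sK)=(\delta a_s)K+(-1)^{|a_s|}a_s$. The Leibniz rule gives
$$d\omega(\mathbf a)=\sum_{s=1}^l(-1)^{\epsilon_{s+1}}\omega(a_l,\dots,\delta a_s,\dots,a_1)-\sum_{s=1}^l(-1)^{\epsilon_s}\operatorname{str}(a_lK\cdots a_s\widehat K\cdots a_1K),$$
where the hat denotes omission. Compare this with (2). The first sums agree, and so do the terms with $s\ge2$ in the second sums.

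For $l\ge2$, move $a_1$ to the front in the remaining term $s=1$. This term becomes
$$-(-1)^{\epsilon_1+|a_1|\epsilon_2}\,\omega(a_1a_l,a_{l-1},\dots,a_2).$$
It matches the last term of (2), because $\epsilon_1+|a_1|\epsilon_2=(|a_1|+1)(\epsilon_2+1)$. Thus
$$\omega(b\,\mathbf a)=d\omega(\mathbf a)\qquad(l\ge2).$$
For $l=1$ the two sides differ by $\pm\operatorname{str}(a_1)\in R$, which $\operatorname{res}_x\int_\Delta$ annihilates by (5). In all cases Stokes' theorem gives
$$\operatorname{res}_x\int_\Delta\omega(b\,\mathbf a)=\operatorname{res}_x\int_{\partial\Delta}\omega(\mathbf a).$$
On the face $t_q=0$ the summand $t_qD_q/f_q$ disappears from $h$. The integral over that face therefore lies in $L_q$, and its residue is zero by (5). Hence $\Theta_xb=0$. ∎

## 4. Non-degeneracy

### 4.1 The trace in length one

For $l=1$, formula (3) reads
$$\Theta_x(a)=\operatorname{Res}_x\left[\frac{\operatorname{str}(Pa)\,\Omega}{f_1,\dots,f_n}\right],\qquad P=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\;D_{\sigma(1)}\cdots D_{\sigma(n)}.\tag{7}$$
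Indeed, both sides vanish unless $|a|\equiv n$. In that case the condition $r_q\ge1$ forces $i_1=q$, and the sign in (3) is $(-1)^{q+n-1}\operatorname{sgn}\mathbf j=(-1)^n\operatorname{sgn}(q,\mathbf j)$. Finally, $(-1)^n\operatorname{str}(aP)=\operatorname{str}(Pa)$.

### 4.2 Passing to one-variable denominators

Since $R/(f_1,\dots,f_n)$ is finite-dimensional, we can choose for each $i$ a monic polynomial $g_i\in\mathbb C[z_i]$ with
$$g_i=\sum_jc_{ij}f_j,\qquad c_{ij}\in R .$$
These polynomials have the following property.

**(∗)** If $k\notin I\subset[n]$, then multiplication by $g_k$ is injective on $R/(g_i:i\in I)$.

This holds for $\mathbb C[z]$ in place of $R$, because the quotient is then a polynomial ring in $z_k$ and $g_k$ is monic. Injectivity survives localization, so it holds on $X$.

For each object $D$ put $\lambda_i=\sum_jc_{ij}D_j$, so that $\delta\lambda_i=g_i$. For $I=\{i_1<\dots<i_p\}$ put
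$$\lambda_I=\frac1{p!}\sum_{\sigma\in S_p}\operatorname{sgn}\sigma\;\lambda_{i_{\sigma(1)}}\cdots\lambda_{i_{\sigma(p)}},\qquad\lambda_\varnothing=1 .$$
Then
$$\delta\lambda_I=\sum_{s=1}^p(-1)^{s-1}g_{i_s}\lambda_{I\setminus\{i_s\}},\qquad\lambda_{[n]}=\det(c)\,P.\tag{8}$$
The first identity is the Leibniz rule. The second holds because the antisymmetrized product is $R$-multilinear and alternating.

Let $Z\supset C_f$ be the finite set of common zeros of the $g_i$ in $X$. Let $A=R/(g_1,\dots,g_n)$, a finite-dimensional algebra. By (R1) we can define
$$\rho:A\to\mathbb C,\qquad\rho(\varphi)=\sum_{x\in Z}\operatorname{Res}_x\left[\frac{\varphi\,\Omega}{g_1,\dots,g_n}\right].$$

**Lemma 3.** The bilinear form $\rho(\varphi\psi)$ on $A$ is non-degenerate. For every $a\in\operatorname{End}(D)$,
$$\Theta(a)=\rho\big(\operatorname{str}(\lambda_{[n]}a)\big).\tag{9}$$

*Proof.* The algebra $A$ is the product of its local factors $A_x=\mathbb C[w]/(w_1^{m_1},\dots,w_n^{m_n})$ over $x\in Z$. Here $w=z-x$, and $g_i$ is $w_i^{m_i}$ times a unit at $x$.

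By (R2) and (R3), on $A_x$ the functional $\rho$ sends $\varphi$ to the coefficient of $\prod w_i^{m_i-1}$ in $e\varphi$. The factor $e$ is a unit, because $\Omega$ does not vanish at $x$. The elements $\prod w_i^{r_i}$ and $e^{-1}\prod w_i^{m_i-1-r_i}$, for $0\le r_i<m_i$, thus form dual bases. This proves the first claim.

By (7), (8) and (R2), a point $x\in C_f$ contributes $\Theta_x(a)$ to the right side of (9). At a point $x\in Z\setminus C_f$, some $f_j$ is a unit. Cramer's rule gives $\det(c)f_j\in(g_1,\dots,g_n)$, so $\det(c)$ lies in this ideal near $x$. Such a point contributes zero by (8) and (R1). ∎

### 4.3 Dividing by one $g_k$ at a time

Let $M=\operatorname{Hom}(D',D)$, and put $M_k=M/(g_1,\dots,g_k)M$ for $0\le k\le n$. The $\lambda_I$ of $D$ act on these complexes by left multiplication. Since $M$ is free, (∗) shows that multiplication by $g_k$ is injective on $M_{k-1}$.

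**Lemma 4.**

(a) The map $H(M)\to H(M_n)$ is injective.

(b) $H(M_k)$ is spanned by the classes of the elements $\lambda_I\alpha$, where $I\subset[k]$ and $\alpha$ is a cycle of $M$.

(c) If $a\in\operatorname{End}(D)$ is a cycle and $I\ne[n]$, then $\operatorname{str}(\lambda_Ia)=0$ in $A$.

*Proof.* (a) We show that each map $H(M_{k-1})\to H(M_k)$ is injective. Let $\mu$ be a cycle of $M_{k-1}$ that becomes a boundary in $M_k$, say $\mu=\delta\gamma+g_k\mu'$ in $M_{k-1}$. Then $g_k\delta\mu'=0$, so $\delta\mu'=0$. Hence $\mu=\delta(\gamma+\lambda_k\mu')$.

(b) These elements are cycles of $M_k$ by (8). We use induction on $k$, the case $k=0$ being trivial.

Let $\mu\in M_{k-1}$ lift a cycle of $M_k$, so that $\delta\mu=g_k\mu'$. Then $g_k\delta\mu'=0$, so $\delta\mu'=0$. By induction,
$$\mu'=\delta\gamma+\sum_{I\subset[k-1]}\lambda_I\alpha_I$$
for some cycles $\alpha_I$ of $M$. By (8), $\delta(\lambda_{I\cup\{k\}}\alpha_I)=(-1)^{|I|}g_k\lambda_I\alpha_I$ in $M_{k-1}$. Therefore
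$$\mu-g_k\gamma-\sum_{I\subset[k-1]}(-1)^{|I|}\lambda_{I\cup\{k\}}\alpha_I$$
is a cycle of $M_{k-1}$. Apply the induction hypothesis to this cycle and reduce modulo $g_k$. This expresses the class of $\mu$ in the required form.

(c) Choose $k\notin I$. Modulo the ideal $(g_i:i\in I)$ we have $\delta\lambda_I\equiv0$, so
$$0=\operatorname{str}\delta(\lambda_k\lambda_Ia)\equiv g_k\operatorname{str}(\lambda_Ia).$$
Now cancel $g_k$ using (∗). ∎

### 4.4 Proof of the theorem

By Proposition 2, only non-degeneracy remains. Let $M=\operatorname{Hom}(D',D)$ and $N=\operatorname{Hom}(D,D')$. Pair the finite-dimensional complexes $M_n$ and $N_n$ by
$$\langle\mu,\nu\rangle=\rho(\operatorname{str}(\mu\nu))=\sum_{p,q}\pm\rho(\mu_{pq}\nu_{qp}).$$
This pairing is perfect by Lemma 3. The two differentials are adjoint up to sign, because $\operatorname{str}\circ\,\delta=0$. So the induced pairing between $H(M_n)$ and $H(N_n)$ is perfect.

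Let $\beta\in N$ be a cycle with nonzero class. By Lemma 4(a), applied to $N$, its class in $H(N_n)$ is nonzero. It therefore pairs nontrivially with some class in $H(M_n)$. By Lemma 4(b), there are a cycle $\alpha\in M$ and a subset $I\subset[n]$ with
$$\rho\big(\operatorname{str}(\lambda_I\alpha\beta)\big)\ne0 .$$
Lemma 4(c) forces $I=[n]$. By (9), this says that $\Theta(\alpha\beta)\ne0$.

Thus $\Theta$ embeds $H(N)$ in the dual of $H(M)$. Exchanging $D$ and $D'$ shows that these finite-dimensional spaces have the same dimension. Hence the pairing $\Theta(\alpha\beta)$ is non-degenerate. ∎

## References

[CM] N. Carqueville and D. Murfet, *Adjunctions and defects in Landau–Ginzburg models*, Adv. Math. 289 (2016); arXiv:1208.1481.

[DL] D. Doryn and C. I. Lazaroiu, *Non-degeneracy of cohomological traces for general Landau–Ginzburg models*, arXiv:1802.06261.

[DM1] T. Dyckerhoff and D. Murfet, *The Kapustin–Li formula revisited*, Adv. Math. 231 (2012); arXiv:1004.0687.

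[DM2] T. Dyckerhoff and D. Murfet, *Pushing forward matrix factorizations*, Duke Math. J. 162 (2013); arXiv:1102.2957.

[Du] J. L. Dupont, *Simplicial de Rham cohomology and characteristic classes of flat bundles*, Topology 15 (1976).

[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[KL] A. Kapustin and Y. Li, *Topological correlators in Landau–Ginzburg models with boundaries*, Adv. Theor. Math. Phys. 7 (2003).

[LLS] C. Li, S. Li and K. Saito, *Primitive forms via polyvector fields*, arXiv:1311.1659.

[Mu] D. Murfet, *Residues and duality for singularity categories of isolated Gorenstein singularities*, Compos. Math. 149 (2013); arXiv:0912.1629.

[Se] E. Segal, *The closed state space of affine Landau–Ginzburg B-models*, J. Noncommut. Geom. 7 (2013), 857–883; arXiv:0904.1339.

[Sh] D. Shklyarov, *Calabi–Yau structures on categories of matrix factorizations*, J. Geom. Phys. 119 (2017); arXiv:1604.05365.
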